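\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\lambar}{\overline{\lambda}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
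\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Congruences in half-integral weight]{Congruences between modular forms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hida asked whether every congruence between two newforms of even weight is the Shimura lift of a congruence between eigenforms of half-integral weight. We prove that it is, under a Taylor--Wiles hypothesis and local conditions at the residue characteristic and at the bad primes. No special value of an $L$-function is assumed to be a unit. The main step is to show that the dual of a lattice of half-integral weight forms is free over a Galois deformation ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
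\tableofcontents

\section*{Introduction}

\textbf{Context.} The Fourier coefficients of a newform of integral weight can be read off from its Hecke eigenvalues. This is not so for an eigenform $g=\sum a_m(g)e^{2\pi imz}$ of half-integral weight. The Hecke operators express $a_{ts^2}(g)$ in terms of $a_t(g)$, but they give no relation between different squarefree indices $t$. By a theorem of Waldspurger \cite{Wal81}, the numbers $a_t(g)$ are, up to normalization, square roots of the central $L$-values of the quadratic twists of the Shimura lift of $g$.

A congruence between two such eigenforms implies a congruence between their Shimura lifts. It appears to say much more, since it compares infinitely many square roots of $L$-values, signs included. Hida asked whether the converse nevertheless holds. Maeda \cite{Mae83} gave the first numerical example. Koblitz \cite{Kob86} gave further examples, and raised the same question for forms of different weights.

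We fix a prime $p\geq5$, an isomorphism $\C\cong\overline{\Q}_p$, and a large finite extension $E/\Q_p$ with ring of integers $\cO$ and uniformizer $\varpi$. A modular form is \emph{primitive} if its coefficients lie in $\cO$ and one of them is a unit. If $f,f'$ are newforms, then $f\equiv f'\bmod\varpi^n$ will mean that $a_\ell(f)\equiv a_\ell(f')\bmod\varpi^n$ for all odd primes $\ell$ dividing neither level. Here $n\geq1$.

\textbf{Our results.} Let $f$ be a newform of weight $2k$, trivial character and level prime to $p$. Let $\rhobar_f$ be its residual Galois representation, and let $\omega$ be the mod $p$ cyclotomic character. We shall impose the following hypotheses.
\begin{itemize}
\item[(H1)] The restriction of $\rhobar_f$ to $G_{\Q(\zeta_p)}$ is absolutely irreducible.
\item[(H2)] Either (a) $p>2k$; or (b) $a_p(f)$ is a unit, and $\rhobar_f|_{G_{\Q_p}}$ is not a twist of a peu ramifi\'ee extension of $1$ by $\omega$.
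\end{itemize}
Our first theorem concerns Kohnen's plus space, in which $f$ determines $g$ up to a scalar.

\begin{introthm}\label{thmA}
Let $k\geq2$, and let $N$ be odd, squarefree and prime to $p$. Let $f,f'$ be newforms of weight $2k$ and level $\Gamma_0(N)$, and let $g,g'\in S^+_{k+1/2}(4N)$ be corresponding primitive eigenforms. Suppose that $f$ satisfies \textup{(H1)} and \textup{(H2)}, and that $\rhobar_f$ is ramified at each prime dividing $N$. If $f\equiv f'\bmod\varpi^n$, then $g'\equiv ug\bmod\varpi^n$ for some $u\in\cO^\times$.
\end{introthm}

When $N=1$, the second condition in (H2)(b) follows from (H1) and \cite{Edi92}, because there are no cusp forms of weight $2$ and level $1$. In level one, then, Hida's question has a positive answer whenever (H1) holds and $p$ is either ordinary or larger than the weight.

In general level there is no preferred choice of $g$, and the question is whether some choice works. Here we can allow primes at which the level of $f$ can be lowered.

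\begin{introthm}\label{thmB}
Let $k\geq2$, and let $f,f'$ be newforms of weight $2k$ and trivial character, unramified outside a finite set of primes $\Sigma$ containing $2$. Suppose that $p\nmid\ell(\ell^2-1)$ for each $\ell\in\Sigma$, that $f$ satisfies \textup{(H1)} and \textup{(H2)}, and that $f$ and $f'$ are twists of the Steinberg representation at the same primes. If $f\equiv f'\bmod\varpi^n$, then there are a Dirichlet character $\psi$ and primitive eigenforms $g,g'$ of weight $k+1/2$, with Shimura lifts $f\otimes\psi$ and $f'\otimes\psi$, such that $g\equiv g'\bmod\varpi^n$. The forms $g,g'$ have the same level and character, and this level is supported on $\Sigma$.
\end{introthm}

It may be necessary to enlarge $E$ in Theorem \ref{thmB}; the modulus of the congruence is unchanged. When the local deformation problems at $\Sigma$ are unobstructed, one can even prescribe $g$ (Theorem \ref{thm:everyg}).

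Finally we treat Koblitz's question for ordinary forms. If $a_p(f)$ is a unit, let $\alpha,\beta$ be the roots of $X^2-a_p(f)X+p^{2k-1}$, with $\alpha$ a unit. The ordinary stabilization of $g$ is $g^\ast=\alpha^{-1}(U(p^2)-\beta)g$.

\begin{introthm}\label{thmC}
Let $N$ be odd, squarefree and prime to $p$, and let $k,k'\geq1$ be congruent modulo $p-1$. Let $f,f'$ be newforms of level $\Gamma_0(N)$ and weights $2k,2k'$, and let $g,g'$ be corresponding primitive eigenforms in the plus spaces of level $4N$. Suppose that $f$ satisfies \textup{(H1)} and \textup{(H2)(b)}, and that $\rhobar_f$ is ramified at each prime dividing $N$. If $a_p(f)\equiv a_p(f')\bmod\varpi$, and $a_\ell(f)\equiv a_\ell(f')\bmod\varpi^n$ for all $\ell\nmid2Np$, then $g^\ast$ and $g'^\ast$ are primitive and $g'^\ast\equiv ug^\ast\bmod\varpi^n$ for some $u\in\cO^\times$.
\end{introthm}

The earlier general results that we know of construct $g$ from $f$ by an explicit lifting. Dummigan and Krishnamoorthy \cite{DK17} use ternary theta series in weight $3/2$, and Dummigan \cite{Dum22} uses the Saito--Kurokawa lift and a pullback formula in higher weight. For varying weight there are the $\Lambda$-adic forms of Stevens \cite{Ste94} and Hida \cite{Hid95}. Congruences with Eisenstein series are studied in \cite{DG96}. An explicit lifting respects congruences, but it produces a multiple of the primitive form $g$, and the multiplier is governed by special values of $L$-functions. If the multiplier is divisible by $p$, the resulting congruence may read $0\equiv0$. One therefore has to assume that certain quantities are non-zero modulo $p$. Our theorems need no assumption of this kind.

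They do not answer Hida's question in every case. We say nothing about representations which fail (H1), or about non-ordinary forms of weight larger than $p$. We also say nothing about congruences between a form which is Steinberg at some prime and one which is not; see \cite{Pra10} for a related conjecture.

The proof does not construct $g$ from $f$. We consider the module $M$ spanned by the Fourier coefficients $a_m$, viewed as functionals on a lattice of half-integral weight forms. In integral weight its analogue is generated by $a_1$ over the Hecke algebra. In half-integral weight there is no evident generator, but we show that $M$ is still free (Theorem \ref{thm:free}). Congruences of eigenvalues then give congruences of eigenforms at once.

Freeness is proved by the method of Taylor and Wiles \cite{Wil95,TW95}, in the form due to Diamond \cite{Dia97} and Fujiwara. Two facts make the method available. First, the lattices are free over the group ring of the diamond operators; we see this by multiplying by a theta series and using the theorem of Nakajima \cite{Nak84}, as Calegari and Geraghty do in integral weight \cite{CG18}. Second, stabilization at a Taylor--Wiles prime loses nothing modulo $p$, because it multiplies the coefficients by Euler factors which are units at such a prime.

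\textbf{Applications.} Theorem \ref{thmA} gives congruences between the central values of the quadratic twists of $f$ and $f'$ (Corollary \ref{cor:Lvalues}). Vatsal \cite{Vat99} proved congruences for these values divided by canonical periods. In ours the values are scaled so that one of them equals $1$, so the congruence is never vacuous. Theorem \ref{thmC} implies a version of Theorem \ref{thmA} in weight $3/2$, which applies to elliptic curves (Remark \ref{rem:weight32}).

\textbf{Organization of this paper.} Section \ref{sec:notation} states what we need from the work of Shimura, Waldspurger and Kohnen. Section \ref{sec:galois} lists our local deformation problems and chooses the auxiliary primes. The two facts about lattices are proved in Section \ref{sec:lattices}, and the freeness theorem in Section \ref{sec:patching}. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are deduced in Section \ref{sec:applications}.

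\section{Notation and preliminaries}\label{sec:notation}

Let $\F=\cO/\varpi$. We write $\epsilon$ for the $p$-adic cyclotomic character, $G_\ell=G_{\Q_\ell}$, and $I_\ell\subset G_\ell$ for the inertia group. Frobenius elements are arithmetic. A Dirichlet character $\chi$ is identified with the Galois character sending $\Frob_\ell$ to $\chi(\ell)$, and $\chi_t$ is the character of $\Q(\sqrt t)/\Q$. The representation $\rho_f$ attached to a newform $f$ satisfies $\tr\rho_f(\Frob_\ell)=a_\ell(f)$.

Suppose that $f$ has weight $2k$ and trivial character, and let $\pi$ be the associated automorphic representation of $\PGL_2$. We put $a_\ell(\pi)=a_\ell(f)$ and
\[ \rho_\pi=\rho_f\otimes\epsilon^{1-k}, \]
so that $\det\rho_\pi=\epsilon$.

Let $A$ be a positive multiple of $4$, and let $\nu$ be an even character modulo $A$. We abbreviate Shimura's space of cusp forms $S_{k+1/2}(\Gamma_0(A),\nu)$ to $S(A,\nu)$, and we put $\nu_0=\nu\chi_{-1}^k$. For a prime $\ell\nmid A$, the operator $T(\ell^2)$ acts by
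\begin{equation}\label{eq:hecke}
a_m(T(\ell^2)h)=a_{\ell^2m}(h)+\nu_0(\ell)\Big(\frac m\ell\Big)\ell^{k-1}a_m(h)+\nu(\ell)^2\ell^{2k-1}a_{m/\ell^2}(h).
\end{equation}
These operators are normal and commute with each other. An \emph{eigenform} is a non-zero common eigenvector. For any prime $\ell$ we define $U(\ell^2)$ by $a_m(U(\ell^2)h)=a_{\ell^2m}(h)$. It preserves $S(A,\nu)$ if $\ell\mid A$. We assume $k\geq2$ unless the contrary is stated.

\begin{theorem}[\cite{Shi73,Niw75,Cip83}]\label{thm:shimura}
There are linear maps $S(A,\nu)\to S_{2k}(\Gamma_0(A/2),\nu^2)$, indexed by the positive squarefree integers, whose kernels have trivial intersection. They intertwine $T(\ell^2)$ with $T_\ell$ for $\ell\nmid A$, and $U(\ell^2)$ with $U_\ell$ for $\ell\mid A$.
\end{theorem}

An eigenform $h$ thus determines a newform $\varphi$, its Shimura lift. The twist $\varphi\otimes\nu_0^{-1}$ has trivial character, and we write $\pi(h)$ for the corresponding representation of $\PGL_2$. It is unramified outside $A$, and $T(\ell^2)h=\nu_0(\ell)a_\ell(\pi(h))h$ for $\ell\nmid A$. Let $S(A,\nu)[\pi]$ be the span of the eigenforms with $\pi(h)=\pi$.

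\begin{theorem}[Waldspurger \cite{Wal80,Wal81,Wal91}]\label{thm:wald}
Let $\pi$ be attached to a newform of weight $2k$ and trivial character.
\begin{enumerate}
\item If $q\nmid A$ is prime and $\pi_q$ is unramified, then
\[ \dim S(Aq,\nu)[\pi]=2\dim S(A,\nu)[\pi]. \]
\item Let $h\in S(A,\nu)[\pi]$, suppose that $a_m(h)\neq0$, and let $\ell\mid A$. Then the local root number $\varepsilon(\pi_\ell\otimes\chi_m,1/2)$ is determined by $k$, the class of $m$ in $\Q_\ell^\times/\Q_\ell^{\times2}$, and the value at $-1$ of the $\ell$-part of $\nu$.
\item Let $\Sigma$ be a finite set of primes containing $2$, outside which $\pi$ is unramified. Let $t>0$ be squarefree with $L(\pi\otimes\chi_t,1/2)\neq0$. Then there are $A$ supported on $\Sigma$, a character $\nu$, and $h\in S(A,\nu)[\pi]$ with $a_t(h)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We indicate the translation from the language of representations. Each irreducible constituent $\sigma$ of the metaplectic representation generated by $S(A,\nu)[\pi]$ has $\sigma_v$ in the local packet of $\pi_v$. If $q$ is odd and $\pi_q$ is unramified, this packet consists of a single unramified principal series. Its spaces of spherical and Iwahori-fixed vectors have dimensions $1$ and $2$, and this gives (1).

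In (2), some $\sigma_\ell$ has a Whittaker model for the additive character indexed by $m$. It is then the theta lift of $\pi_\ell\otimes\chi_m$ for that character, so its central character determines $\varepsilon(\pi_\ell\otimes\chi_m,1/2)$. The central character is determined by $k$ and by the $\ell$-part of $\nu$ at $-1$.

In (3), the global theta lift of $\pi\otimes\chi_t$, for the additive character indexed by $t$, is non-zero and has a non-zero $t$th coefficient. It is holomorphic of weight $k+1/2$ and unramified outside $\Sigma$. As $t$ is squarefree, the local Whittaker functionals outside $\Sigma$ are non-zero on the spherical vectors.
\end{proof}

Now let $N$ be odd, and let $\chi$ be an even character modulo $N$. The plus space $S^+(4N,\chi)=S^+_{k+1/2}(4N,\chi)$ consists of the $h\in S(4N,\chi)$ with $a_m(h)=0$ unless $(-1)^km\equiv0,1\bmod4$.

\begin{theorem}[Kohnen]\label{thm:kohnen}
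\leavevmode
\begin{enumerate}
\item There is an eighth root of unity $\zeta$, depending only on $k$, such that the operator
\[ \cK h=\zeta\sum_{j\bmod4}h(z+\tfrac14)\Big|\begin{pmatrix}1&0\\4Nj&1\end{pmatrix} \]
preserves $S(4N,\chi)$ and satisfies $(\cK-\kappa)(\cK+\kappa/2)=0$, where $\kappa=2\sqrt2$. The plus space is its $\kappa$-eigenspace.
\item The Shimura lift of an eigenform in $S^+(4N,\chi)$ has odd level.
\item Let $N$ be squarefree and $k\geq1$. Each newform of weight $2k$ and level $\Gamma_0(N)$ is the Shimura lift of an eigenform in $S^+(4N)$, unique up to a scalar.
\end{enumerate}
\end{theorem}

For these facts see \cite[Proposition 1 and Theorem 2]{Koh82}; we have absorbed a sign into $\zeta$. The first two concern only the local component at $2$, so they do not depend on $N$ or $\chi$. They are treated locally in \cite{HI13}.

\section{Galois deformation theory}\label{sec:galois}

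Let $\Sigma$ be a finite set of primes not containing $p$, and put $S=\Sigma\cup\{p\}$. Let $\rhobar:G_\Q\to\GL_2(\F)$ be unramified outside $S$, with determinant $\omega$, and absolutely irreducible on $G_{\Q(\zeta_p)}$. We assume that $\F$ contains the eigenvalues of all elements of its image. Every lift that we consider has determinant $\epsilon$.

\subsection{Local deformation problems}

We use local deformation problems in the sense of \cite[\S2.2]{CHT08}. We call such a problem at $v$ \emph{smooth} if its lifting ring is a power series ring over $\cO$, in $3$ variables if $v\neq p$ and in $4$ variables if $v=p$.

\begin{lemma}\label{lem:localell}
Let $\ell\neq p$, and let $\mu$ be a character of $G_\ell$ with $\mu^2=1$. Each of the following is a smooth problem for $\rhobar|_{G_\ell}$.
\begin{enumerate}
\item All lifts, if $H^0(\Q_\ell,\ad^0\rhobar(1))=0$.
\item The lifts $\rho$ with $\rho\otimes\mu$ unramified, if $\rhobar\otimes\mu$ is unramified.
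\item The minimally ramified lifts, if $\rhobar(I_\ell)$ is unipotent and non-trivial.
\item The lifts $\rho$ with $\rho\otimes\mu$ an extension of $1$ by $\epsilon$, if $p\nmid\ell^2-1$ and $\rhobar|_{G_\ell}\cong\mu\otimes(\omega\oplus1)$.
\end{enumerate}
If $p\nmid\ell^2-1$ and $H^0(\Q_\ell,\ad^0\rhobar(1))\neq0$, then $\rhobar|_{G_\ell}\cong\mu\otimes(\omega\oplus1)$ for some such $\mu$, and every lift to $\overline{\Z}_p$ is of type \textup{(2)} or \textup{(4)}.
\end{lemma}

\begin{proof}
Case (1) follows from local duality and the Euler characteristic formula, case (2) is clear, and case (3) is in \cite[\S2.4.4]{CHT08}.

In case (4) we may assume $\mu=1$. Every lift is tame, and the two eigenlines of a Frobenius lift $\Phi$ contribute two free variables. Let $\tau$ generate tame inertia. Since $\ell\not\equiv\pm1\bmod p$, the relation $\Phi\tau\Phi^{-1}=\tau^\ell$ forces
\[ \rho(\Phi)=\begin{pmatrix}\ell y&0\\0&y^{-1}\end{pmatrix},\qquad\rho(\tau)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad x(y-1)=0 \]
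in an eigenbasis (cf.\ \cite{Ram02}). The lifting ring therefore has two smooth components, $x=0$ and $y=1$. They are the problems (2) and (4).

For the last assertion, choose a non-zero $G_\ell$-map $\rhobar\to\rhobar(1)$. It is not an isomorphism, since $\omega^2|_{G_\ell}\neq1$. Hence $\rhobar|_{G_\ell}$ has a subcharacter $\mu$ and a quotient character $\mu\omega$. These are distinct, so they are the two constituents, and the determinant gives $\mu^2=1$. The extension splits because $H^1(\Q_\ell,\omega^{-1})=0$.
\end{proof}

\begin{lemma}\label{lem:localp}
Each of the following is a smooth problem for $\rhobar|_{G_p}$.
\begin{enumerate}
\item[(a)] The Fontaine--Laffaille lifts with Hodge--Tate weights $\{k,1-k\}$, if $p>2k$ and $\rhobar|_{G_p}$ is of this type.
\item[(b)] The lifts which are extensions of $\epsilon^{1-k}\lambda$ by $\epsilon^k\lambda^{-1}$, with $\lambda$ an unramified lift of a given character $\lambar$. Here we assume that $\rhobar|_{G_p}$ is of this type, and is not a twist of a peu ramifi\'ee extension of $1$ by $\omega$.
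\end{enumerate}
\end{lemma}

\begin{proof}
For (a), see \cite[\S2.4.1]{CHT08}. In (b), the ratio $\eta=\omega^{2k-1}\lambar^{-2}$ of the two residual characters is ramified. The stable line in a lift is therefore unique, and the condition is a deformation problem. The obstruction to lifting lies in $H^2(\Q_p,\eta)$.

If $\eta\neq\omega$, this group vanishes. The line, the character $\lambda$ and the cocycle then contribute $1$, $1$ and $2$ to the tangent space. If $\eta=\omega$, the extension class is tr\`es ramifi\'ee, so cup product with it is an isomorphism $H^1_{\mathrm{ur}}(\Q_p,\F)\to H^2(\Q_p,\omega)$. Any obstruction can then be removed by a unique change of $\lambda$. The line and the cocycle contribute $1$ and $3$ to the tangent space.
\end{proof}

\subsection{Taylor--Wiles data}

Fix a smooth problem $\cD_v$ for each $v\in S$. A \emph{Taylor--Wiles prime} is a prime $q\notin S$ such that $q\equiv1\bmod p$ and $\rhobar(\Frob_q)$ has distinct eigenvalues. We choose one of these eigenvalues and call it $\alpha_q$. The other is $\alpha_q^{-1}$, so
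\begin{equation}\label{eq:alpha} \alpha_q\notin\{0,1,-1\}. \end{equation}

For a finite set $Q$ of Taylor--Wiles primes, let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{q\in Q}(\Z/q)^\times$. Let $R_Q$ be the universal ring for deformations of $\rhobar$ which are unramified outside $S\cup Q$ and of type $\cD_v$ at each $v\in S$. We write $R=R_\emptyset$. By \cite{Car94}, $R_Q$ is topologically generated by the traces of the $\Frob_\ell$ with $\ell\notin S\cup Q$.

At $q\in Q$, the universal deformation splits as $\xi_q\oplus\epsilon\xi_q^{-1}$, where $\xi_q$ lifts the unramified character with eigenvalue $\alpha_q$ \cite[Lemma 2.44]{DDT97}. The characters $\xi_q^{-1}|_{I_q}$ make $R_Q$ an $\cO[\Delta_Q]$-algebra. Its quotient by the augmentation ideal is $R$.

\begin{lemma}\label{lem:TW}
There is an integer $r\geq0$ with the following property. For each $j\geq1$ there is a set $Q_j$ of $r$ Taylor--Wiles primes, all congruent to $1$ modulo $p^j$, such that $R_{Q_j}$ is a quotient of $\cO[[X_1,\dots,X_r]]$.
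\end{lemma}

\begin{proof}
Let $\cL_v\subset H^1(\Q_v,\ad^0\rhobar)$ be the tangent space of $\cD_v$. By smoothness, $\dim\cL_v-h^0(\Q_v,\ad^0\rhobar)$ equals $0$ for $v\in\Sigma$ and $1$ for $v=p$. In the Greenberg--Wiles formula the infinite place contributes $-1$, and each $q\in Q$ contributes $1$. So $R_Q$ has $|Q|$ generators whenever its dual Selmer group vanishes.

Let $r$ be the dimension of the dual Selmer group for $Q=\emptyset$. Each non-zero class in this group has non-zero restriction at infinitely many Taylor--Wiles primes $q\equiv1\bmod p^j$. This is shown in the proofs of \cite[Theorem 2.49]{DDT97} and \cite[Proposition 3.2.5]{Kis09}; the extra condition imposed there for $p=5$ is automatic over $\Q$. We can therefore kill the dual Selmer group with $r$ such primes.
\end{proof}

\section{Two results about lattices}\label{sec:lattices}

From now on $p\nmid A$, and $\Sigma$ is the set of primes dividing $A$. A \emph{support condition} for $(A,\nu)$ is a set $\cC$ of positive integers of one of two kinds.
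\begin{enumerate}
\item[(i)] We have $A=4N$ with $N$ odd, $\nu=1$, and $\cC=\{m:(-1)^km\equiv0,1\bmod4\}$.
\item[(ii)] The set $\cC$ is a union of residue classes modulo an integer $B$, and is stable under multiplication by squares prime to $B$. Moreover either $B=1$, or else $16B^2$ divides $A$ and the conductor of $\nu$ divides $A/B$.
\end{enumerate}
In both cases, $m\in\cC$ if and only if $\ell^2m\in\cC$, for each prime $\ell\nmid A$. A superscript $\cC$ denotes the subspace of forms with $a_m=0$ for all $m\notin\cC$. It is stable under the operators $T(\ell^2)$ and $U(\ell^2)$ with $\ell\notin\Sigma$, whenever these act on the ambient space.

Let $Q$ be a set of Taylor--Wiles primes, and put $A_Q=A\prod_{q\in Q}q$. We define
\[ L_0(Q)\subset S^\cC(A_Q,\nu),\qquad L_1(Q)\subset\bigoplus_{\chi:\Delta_Q\to\C^\times}S^\cC(A_Q,\nu\chi) \]
to be the $\cO$-modules of forms whose coefficients lie in $\cO$.

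\begin{proposition}\label{prop:projective}
The diamond operators make $L_1(Q)$ a finite free $\cO[\Delta_Q]$-module. It spans the ambient space, and $L_1(Q)^{\Delta_Q}=L_0(Q)$.
\end{proposition}

\begin{proof}
We may assume that $Q$ is non-empty. We first ignore the support condition. Let $X$ be the model of $X_1(A_Q)$ over $\cO$ on which the cusp $\infty$ is a section. It is smooth and proper, with geometrically connected fibres. Let $\underline\omega$ be its Hodge bundle.

The series $\theta=\sum_{m\in\Z}e^{2\pi im^2z}$ has no zeros in the upper half plane, and $\theta^2$ is a section of $\underline\omega$. Put
\[ Z=\sum_{x\text{ a cusp}}\big(\lfloor\tfrac12\ord_x\theta^2\rfloor+1\big)\,x,\qquad\mathcal{F}=\underline\omega^{k+1}(-Z), \]
where the orders are taken on the generic fibre and $Z$ is extended to $X$ by closure. Multiplication by $\theta$ identifies $S_{k+1/2}(\Gamma_1(A_Q))$ with $H^0(X_\C,\mathcal{F})$, and it twists the diamond operators by $\chi_{-1}^{k+1}$. The series $\theta$ is a unit in the ring of power series over $\Z$. By the $q$-expansion principle, the forms with coefficients in $\cO$ therefore correspond to $H^0(X,\mathcal{F})$.

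Let $c$ be the number of cusps. Since $k\geq2$, we have
\[ \deg\mathcal{F}\geq(k+\tfrac12)\deg\underline\omega-c>2\deg\underline\omega-c=\deg\Omega^1_X, \]
and so $H^1(X,\mathcal{F})=0$.

Let $G=(\Z/A_Q)^\times$, and let $P$ be its Sylow $p$-subgroup. In characteristic $0$ or $p$, the automorphism group of an elliptic curve has order dividing $12$. That of a N\'eron polygon occurring at a cusp has order dividing $2A_Q$. Hence $P$ acts freely on $X$. It follows that $R\Gamma(X,\mathcal{F})$ is represented by a complex of finite free $\cO[P]$-modules in degrees $0$ and $1$ (see \cite{Nak84}). As $H^1$ vanishes, $H^0(X,\mathcal{F})$ is projective over $\cO[P]$, and hence over $\cO[G]$.

Now take the submodule of half-integral weight forms on which $\ker(G\to\Delta_Q)$ acts through $\nu$. Applied to $\cO[G]$, this operation gives a free $\cO[\Delta_Q]$-module of rank one. The submodule is therefore projective, hence free, over $\cO[\Delta_Q]$.

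It remains to show that the forms supported on $\cC$ form an $\cO[\Delta_Q]$-direct summand. Freeness can be checked after enlarging $\cO$, so we may assume that $\cO$ contains any given algebraic integers.

In case (i), the operator $\cK$ of Theorem \ref{thm:kohnen}, at level $A_Q$, commutes with the diamond operators. It also preserves integrality. Indeed, $h(z+\frac14)$ has integral coefficients and level prime to $p$, so its expansions at all cusps are integral, by the $q$-expansion principle applied to its square. The required projector is $(2\cK+\kappa)/3\kappa$.

In case (ii) we may assume $B>1$. We claim that deleting the coefficients outside $\cC$ preserves each $S(A_Q,\nu\chi)$. Let $\gamma\in\Gamma_0(A_Q)$ have lower row $(c,d)$, let $x\in B^{-1}\Z$, and let $n_x$ denote translation by $x$. Then $n_x\gamma n_{d^2x}^{-1}$ lies in $\Gamma_0(A_Q)$, and has lower row $(c,d')$ with $d'\equiv d\bmod c/B$. Our conditions on $A$ ensure that $\nu\chi$ and the theta multiplier take the same values on these two matrices. Thus
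\[ h(z+x)|\gamma=\nu\chi(d)\,h(z+d^2x). \]
The deletion operator has the form $h\mapsto\sum_{x\in B^{-1}\Z/\Z}w_xh(z+x)$, with $w_{d^2x}=w_x$. This proves the claim, and the deletion operator is the required projector.
\end{proof}

On $L_0(Q)$ and $L_1(Q)$ we use the normalized operators
\[ t_\ell=\ell^{1-k}\chi_{-1}(\ell)^k\langle\ell\rangle^{-1}T(\ell^2)\qquad(\ell\notin S\cup Q). \]
The eigenvalue of $t_\ell$ on an eigenform $h$ is $\tr\rho_{\pi(h)}(\Frob_\ell)$. A subscript $\rhobar$ denotes localization at the ideal generated by $\varpi$ and lifts of the elements $t_\ell-\tr\rhobar(\Frob_\ell)$. It picks out the eigenforms whose residual representation is $\rhobar$. For an operator $U$ and $a\in\F$, the \emph{part where $U\equiv a$} is the direct summand on which $U-a$ is nilpotent modulo $\varpi$.

\begin{proposition}\label{prop:stabilize}
Let $q\notin Q$ be a Taylor--Wiles prime. There is an isomorphism from $L_0(Q)_{\rhobar}$ onto the part of $L_0(Q\cup\{q\})_{\rhobar}$ where $U(q^2)\equiv\nu_0(q)\alpha_q$. It commutes with the Hecke operators at all primes outside $\Sigma\cup\{q\}$.
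\end{proposition}

\begin{proof}
Write $L=L_0(Q)_{\rhobar}$, $L'=L_0(Q\cup\{q\})_{\rhobar}$, $T=T(q^2)$ and $U=U(q^2)$. Again we begin without the support condition.

Every eigenvalue of $T$ on $L$ reduces to $\nu_0(q)(\alpha_q+\alpha_q^{-1})$, so $T$ generates a local $\cO$-algebra of endomorphisms of $L$. By Hensel's lemma we can write
\[ X^2-TX+\nu(q)^2q^{2k-1}=(X-\ba)(X-\bb) \]
over this algebra, with $\ba$ reducing to $\nu_0(q)\alpha_q$. Note that $T\in\cO[\ba]$. Define $s:L\to L'$ by $s(h)=Uh-\bb h$. Formula \eqref{eq:hecke} gives $U^2h-UTh+\nu(q)^2q^{2k-1}h=0$, and hence
\begin{equation}\label{eq:Us} U\circ s=s\circ\ba. \end{equation}
It also gives
\begin{equation}\label{eq:euler}
a_m(s(h))=a_m\Big(\Big(\ba-\nu_0(q)\Big(\frac mq\Big)q^{k-1}\Big)h\Big)\qquad\text{if }q^2\nmid m.
\end{equation}
By \eqref{eq:alpha}, the operator on the right is a unit of $\cO[\ba]$.

We show that $s$ is injective modulo $\varpi$. By \eqref{eq:Us} its kernel is stable under $\ba$. If the kernel is non-zero, it therefore contains an eigenvector $h$ of $\ba$, which is also an eigenvector of $T$. By \eqref{eq:euler}, $a_m(h)=0$ whenever $q^2\nmid m$. The recursion \eqref{eq:hecke} then shows that $h=0$, a contradiction.

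Thus $s(L)$ is a saturated submodule of the part of $L'$ where $U\equiv\nu_0(q)\alpha_q$. Exchanging $\ba$ and $\bb$, we find a second copy of $L$ in the part where $U\equiv\nu_0(q)\alpha_q^{-1}$.

Let $\pi$ contribute to $L'$. By Theorem \ref{thm:shimura}, $\pi_q$ is either unramified or an unramified twist of the Steinberg representation. The second case is impossible, because $q\equiv1\bmod p$ and $\rhobar(\Frob_q)$ has distinct eigenvalues. By Theorem \ref{thm:wald}(1), the rank of $L'$ is therefore twice that of $L$. So $s(L)$ has full rank in its part, and being saturated, it equals that part.

Finally we restore the support condition. If $h$ is supported on $\cC$, then so is $s(h)$. Conversely, suppose that $s(h)$ is supported on $\cC$, and take $m\notin\cC$ with $q^2\nmid m$. By \eqref{eq:Us}, $a_m(s(\ba^ih))=0$ for all $i\geq0$. By \eqref{eq:euler}, $a_m$ then vanishes on $\cO[\ba]h$, and in particular on every $T^ih$. Now \eqref{eq:hecke} gives $a_{q^{2i}m}(h)=0$ for all $i\geq0$, so $h$ is supported on $\cC$.
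\end{proof}

\section{Patching}\label{sec:patching}

\subsection{Set-up}

We fix the following objects.
\begin{itemize}
\item An integer $k\geq2$, a level $A$ prime to $p$, a character $\nu$ with values in $\cO$, and a support condition $\cC$.
\item A representation $\rhobar$ as in \S\ref{sec:galois}, and a smooth problem $\cD_\ell$ for each $\ell\in\Sigma$.
\item One of the two problems of Lemma \ref{lem:localp}, which we take as $\cD_p$.
\end{itemize}
We assume that these satisfy the following condition.
\begin{itemize}
\item[$(\ast)$] Let $Q$ be a set of Taylor--Wiles primes, $\chi$ a character of $\Delta_Q$, and $h\in S^\cC(A_Q,\nu\chi)$ an eigenform with residual representation $\rhobar$. Then $\rho_{\pi(h)}|_{G_\ell}$ is of type $\cD_\ell$ for each $\ell\in\Sigma$.
\end{itemize}
In case (a) of Lemma \ref{lem:localp}, let $L=L_0(\emptyset)_{\rhobar}$. In case (b), let $L$ be the part of this module where $T(p^2)\equiv\nu_0(p)\lambar(\Frob_p)$. We put $M=\Hom_\cO(L,\cO)$.

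\begin{theorem}\label{thm:free}
There is an action of $R$ on $M$ in which the trace of $\Frob_\ell$ acts as $t_\ell$ for each $\ell\notin S$. The $R$-module $M$ is free.
\end{theorem}

\subsection{Hecke algebras}

Let $Q$ be a set of Taylor--Wiles primes. Let $L_Q$ be the part of $L_1(Q)_{\rhobar}$ where $U(q^2)\equiv\nu_0(q)\alpha_q$ for all $q\in Q$. In case (b) we also require $T(p^2)\equiv\nu_0(p)\lambar(\Frob_p)$. Put $M_Q=\Hom_\cO(L_Q,\cO)$, so that $M_\emptyset=M$. We may assume that $M\neq0$.

Let $\T_Q$ be the $\cO$-algebra of endomorphisms of $M_Q$ generated by the $t_\ell$ with $\ell\notin S\cup Q$. It is local, reduced, and finite flat over $\cO$.

\begin{lemma}\label{lem:RtoT}
There is a surjection $R_Q\to\T_Q$ which sends the trace of $\Frob_\ell$ to $t_\ell$. The resulting action of $\Delta_Q$ on $M_Q$ is the action by diamond operators.
\end{lemma}

\begin{proof}
The $\overline{\Z}_p$-points of $\T_Q$ come from eigenforms $h$. By \cite{Car94}, the representations $\rho_{\pi(h)}$ are the specializations of a deformation of $\rhobar$ to $\T_Q$, with determinant $\epsilon$ and the stated traces. As $\T_Q$ is reduced and flat, the local conditions can be checked at these points.

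At $\Sigma$ they hold by $(\ast)$. At $p$, the representation $\rho_{\pi(h)}$ is crystalline with weights $\{k,1-k\}$, which suffices in case (a). In case (b), $a_p(\pi(h))$ reduces to the unit $\lambar(\Frob_p)$. So $\pi(h)$ is ordinary, and its Galois representation is of type $\cD_p$.

Both actions of $\Delta_Q$ are by scalars on each common generalized eigenspace of the $t_\ell$, the $U(q^2)$ and the diamond operators. It is therefore enough to compare them on a common eigenvector $h$, say of character $\nu\chi$. Fix $q\in Q$, and let $u$ be the eigenvalue of $U(q^2)$.

By Theorem \ref{thm:shimura}, the Shimura lift $\varphi$ of $h$ occurs in level $A_Q/2$, with character $\nu^2\chi^2$ and $U_q$-eigenvalue $u$. The prime $q$ divides this level exactly once. As in the proof of Proposition \ref{prop:stabilize}, $\varphi$ is not Steinberg at $q$. By local--global compatibility, $\rho_\varphi|_{G_q}$ therefore has an unramified summand $\psi_q$ with $\psi_q(\Frob_q)=u$. Thus
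\[ \psi_q\,(\nu_0\chi)^{-1}\epsilon^{1-k} \]
is a summand of $\rho_{\pi(h)}|_{G_q}$. Its reduction is unramified with eigenvalue $\alpha_q$, so it is the specialization of $\xi_q$. Hence $\xi_q^{-1}|_{I_q}$ specializes to $\chi|_{I_q}$, as required.
\end{proof}

\begin{lemma}\label{lem:control}
The module $M_Q$ is finite free over $\cO[\Delta_Q]$. There is an $R_Q$-linear isomorphism $M_Q\otimes_{\cO[\Delta_Q]}\cO\cong M$.
\end{lemma}

\begin{proof}
The module $L_Q$ is a direct summand of $L_1(Q)$, so it is free by Proposition \ref{prop:projective}. Its dual $M_Q$ is then also free, and the coinvariants of $M_Q$ are dual to $L_Q^{\Delta_Q}$. Applying Proposition \ref{prop:stabilize} to each prime of $Q$ in turn, we obtain an isomorphism $L\cong L_Q^{\Delta_Q}$. It commutes with the $t_\ell$ for $\ell\notin S\cup Q$, and so it is $R_Q$-linear.
\end{proof}

\subsection{The patching argument}

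We use the following criterion of Diamond.

\begin{theorem}[{\cite[Theorem 2.1]{Dia97}}]\label{thm:diamond}
Let $\Lambda=\F[[Y_1,\dots,Y_r]]$, with maximal ideal $\mathfrak n$, and let $\Lambda'=\F[[X_1,\dots,X_r]]$. Let $\overline R$ be an $\F$-algebra, and $H$ a non-zero $\overline R$-module of finite dimension over $\F$. Suppose that for each $j\geq1$ there are local $\F$-algebra homomorphisms $\Lambda\to\Lambda'\to\overline R$ and a $\Lambda'$-module $H_j$ such that:
\begin{enumerate}
\item $\Lambda'\to\overline R$ is surjective, and $\mathfrak n$ maps to zero in $\overline R$;
\item $H_j/\mathfrak nH_j\cong H$ as $\Lambda'$-modules;
\item $\Ann_\Lambda H_j\subset\mathfrak n^j$, and $H_j$ is free over $\Lambda/\Ann_\Lambda H_j$.
\end{enumerate}
Then $H$ is free over $\overline R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The action is provided by Lemma \ref{lem:RtoT}. Take $r$ and the sets $Q_j$ from Lemma \ref{lem:TW}, and put $\overline R=R/\varpi$, $H=M/\varpi$ and $H_j=M_{Q_j}/\varpi$.

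Choose a surjection $\Lambda'\to R_{Q_j}/\varpi$. A choice of generators of the $r$ cyclic factors of $\Delta_{Q_j}$ gives a surjection $\Lambda\to\F[\Delta_{Q_j}]$, whose kernel lies in $\mathfrak n^{p^j}$. Lift the composite $\Lambda\to R_{Q_j}/\varpi$ to a map $\Lambda\to\Lambda'$. The hypotheses of Theorem \ref{thm:diamond} then follow from Lemmas \ref{lem:RtoT} and \ref{lem:control}. Hence $M/\varpi$ is free over $R/\varpi$.

Lifting a basis, we get a surjection $R^d\to M$. Since $M$ is $\cO$-flat, its kernel $K$ satisfies $K/\varpi K=0$. So $K=0$.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $x,x':R\to\cO$ be $\cO$-algebra homomorphisms which agree modulo $\varpi^n$. Let $g\in L$ be a primitive form on which $R$ acts through $x$. Then there is a primitive form $g'\in L$, on which $R$ acts through $x'$, such that $g'\equiv g\bmod\varpi^n$.
\end{cor}

\begin{proof}
Identify $L$ with $\Hom_\cO(M,\cO)$, and choose an $R$-basis $e_1,\dots,e_d$ of $M$. Then $g(\sum r_ie_i)=\sum x(r_i)g(e_i)$. We define $g'(\sum r_ie_i)=\sum x'(r_i)g(e_i)$.
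\end{proof}

\section{Applications}\label{sec:applications}

In each application, $\rhobar$ is the residual representation of a twist $\pi$ of $f$. Hypothesis (H1) is then the hypothesis of \S\ref{sec:galois}, and (H2) lets us choose $\cD_p$ so that $\rho_\pi$ is of type $\cD_p$. If $f\equiv f'\bmod\varpi^n$ and the weights agree, then the same twist $\pi'$ of $f'$ also gives a deformation of type $\cD_p$. If $\rho_\pi$ and $\rho_{\pi'}$ satisfy the conditions at $\Sigma$ as well, they define two points of $R$. These points agree modulo $\varpi^n$, because $R$ is generated by traces of Frobenius elements.

We start with the plus space.

\begin{theorem}\label{thm:plus}
Let $k\geq2$, and let $N$ be odd, squarefree and prime to $p$. Take $A=4N$, $\nu=1$, and the support condition \textup{(i)}. Let $\rhobar$ and $\cD_p$ be as in \S\ref{sec:patching}, and suppose that $\rhobar$ is ramified at each prime dividing $N$. If $L\neq0$, then $M$ is free of rank one over $\T_\emptyset$.
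\end{theorem}

\begin{proof}
Let $h$ be as in $(\ast)$. By Theorem \ref{thm:kohnen}(2), $\rho_{\pi(h)}\otimes\chi_{-1}^k$ is unramified at $2$. We therefore take $\cD_2$ from Lemma \ref{lem:localell}(2), with $\mu=\chi_{-1}^k$.

If $\ell\mid N$, then $\pi(h)_\ell$ has conductor dividing $\ell$, by Theorem \ref{thm:shimura}. So $\rho_{\pi(h)}(I_\ell)$ is unipotent. As $\rhobar$ is ramified at $\ell$, the lift $\rho_{\pi(h)}$ is minimally ramified, and we take $\cD_\ell$ from Lemma \ref{lem:localell}(3).

Thus $(\ast)$ holds. By Theorem \ref{thm:free}, $M$ is free over $R$, and so $R=\T_\emptyset$. The rank is the dimension of any eigenspace in $L\otimes\overline{\Q}_p$. The newform attached to such an eigenspace has level exactly $N$, so the rank is $1$ by Theorem \ref{thm:kohnen}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\pi=\pi(g)$. Both $g$ and $g'$ lie in $L$. By Corollary \ref{cor:transfer}, there is a primitive form in $L$ which is congruent to $g$ modulo $\varpi^n$ and has the same eigenvalues as $g'$. Since $M$ has rank one, this form is a unit multiple of $g'$.
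\end{proof}

For $f$ of level one and a fundamental discriminant $D$ with $(-1)^kD>0$, put
\[ \Lambda(f,D)=|D|^{k-1/2}L(f\otimes\chi_D,k). \]

\begin{cor}\label{cor:Lvalues}
In the situation of Theorem \ref{thmA}, suppose that $N=1$. Then there is a discriminant $D_0$ such that $\Lambda(f,D_0)\Lambda(f',D_0)\neq0$ and, for every $D$, the ratios
\[ \frac{\Lambda(f,D)}{\Lambda(f,D_0)}\qquad\text{and}\qquad\frac{\Lambda(f',D)}{\Lambda(f',D_0)} \]
are the squares of two elements of $\cO$ which are congruent modulo $\varpi^n$.
\end{cor}

\begin{proof}
By \cite{KZ81}, $\Lambda(f,D)$ is a non-zero constant times $a_{|D|}(g)^2$, and $a_{|D|s^2}(g)$ is an integral multiple of $a_{|D|}(g)$ for every $s$. The same holds for $f'$. As $g$ is primitive, we can choose $D_0$ so that $a_{|D_0|}(g)$ is a unit. Now apply Theorem \ref{thmA}.
\end{proof}

We turn to general levels. If there are no local obstructions, then no support condition is needed.

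\begin{theorem}\label{thm:everyg}
Let $k\geq2$ and $p\nmid A$. Let $g\in S(A,\nu)$ be a primitive eigenform, and let $f$ be the newform of $\pi(g)$. Suppose that $f$ satisfies \textup{(H1)} and \textup{(H2)}, and that $H^0(\Q_\ell,\ad^0\rhobar_f(1))=0$ for each $\ell\mid A$. Let $f'$ be a newform of weight $2k$ and trivial character, unramified outside $A$, with $f\equiv f'\bmod\varpi^n$. Then there is an eigenform $g'\in S(A,\nu)$, with Shimura lift $f'\otimes\nu_0$, such that $g'\equiv g\bmod\varpi^n$.
\end{theorem}

\begin{proof}
Let $\cC$ be the set of all positive integers, and take each $\cD_\ell$ from Lemma \ref{lem:localell}(1). Then $(\ast)$ holds trivially, and we apply Corollary \ref{cor:transfer}.
\end{proof}

At an obstructed prime the local lifting ring has two components. We shall separate them by choosing a square class on which they have different root numbers.

\begin{proof}[Proof of Theorem \ref{thmB}]
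Let $\Sigma_0$ be the set of $\ell\in\Sigma$ such that $H^0(\Q_\ell,\ad^0\rhobar_f(1))\neq0$. For $\ell\in\Sigma_0$, Lemma \ref{lem:localell} gives a character $\mu_\ell$ with $\mu_\ell^2=1$ and
\[ (\rhobar_f\otimes\omega^{1-k})|_{G_\ell}\cong\mu_\ell\otimes(\omega\oplus1). \]
Put $\mu_\ell=1$ for the other $\ell\in\Sigma$.

Consider the squarefree integers $d$ such that $\chi_d|_{G_\ell}=\mu_\ell$ for all $\ell\in\Sigma$. At a prime $\ell\notin\Sigma$, the local root number of $f\otimes\chi_d$ is $\chi_{d,\ell}(-1)$. At the other places it does not depend on $d$. By the product formula, the global root number is a constant times the sign of $d$, so it equals $1$ for one choice of sign. A family of quadratic twists which is defined by finitely many local conditions and has root number $1$ contains a twist with non-zero central value \cite[Theorem B]{FH95}. We may therefore choose $d$ with $L(f\otimes\chi_d,k)\neq0$.

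Write $d=\delta t$, with $\delta=\pm1$ and $t>0$. Let $\pi,\pi'$ be the representations attached to $f\otimes\chi_\delta$ and $f'\otimes\chi_\delta$, and let $\rhobar$ be their residual representation. By Theorem \ref{thm:wald}(3), there is a form $h\in S(A,\nu)[\pi]$ with $A$ supported on $\Sigma$ and $a_t(h)\neq0$. Let
\[ \cC=\{m>0:\ m/t\in\Z_\ell^{\times2}\text{ for all }\ell\in\Sigma_0\}. \]
After multiplying $A$ by a large power of each prime of $\Sigma$, this is a support condition of kind (ii). Deleting the coefficients of $h$ outside $\cC$ gives a non-zero element of $S^\cC(A,\nu)[\pi]$, as in the proof of Proposition \ref{prop:projective}. For $E$ large enough, this space therefore contains a primitive form $g$.

For $\ell\in\Sigma-\Sigma_0$, take $\cD_\ell$ from Lemma \ref{lem:localell}(1). Now let $\ell\in\Sigma_0$, and let $\sigma$ be attached to any newform of weight $2k$ and trivial character, with residual representation $\rhobar$. By Lemma \ref{lem:localell}, applied with $\mu=\chi_t|_{G_\ell}$, there are two possibilities:
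\begin{itemize}
\item $\sigma_\ell\otimes\chi_t$ is unramified, its root number is $1$, and $\rho_\sigma|_{G_\ell}$ is of type (2);
\item $\sigma_\ell\otimes\chi_t$ is the Steinberg representation, its root number is $-1$, and $\rho_\sigma|_{G_\ell}$ is of type (4).
\end{itemize}
Let $\cD_\ell$ be the problem given by the possibility which holds for $\pi$.

Every eigenform as in $(\ast)$ has a non-zero coefficient whose index lies in $t\Q_\ell^{\times2}$, and the $\ell$-part of its character is that of $\nu$. By Theorem \ref{thm:wald}(2), its local root number is the same as that of $g$. Its Galois representation is therefore of type $\cD_\ell$, and $(\ast)$ holds.

Finally, $\rho_{\pi'}|_{G_\ell}$ is of type $\cD_\ell$, because $f$ and $f'$ are twists of the Steinberg representation at the same primes. Corollary \ref{cor:transfer} now provides $g'$. The Shimura lifts of $g$ and $g'$ are $f\otimes\psi$ and $f'\otimes\psi$, where $\psi=\nu_0\chi_\delta$.
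\end{proof}

To compare forms of different weights, we move both of them to a common larger weight.

\begin{proof}[Proof of Theorem \ref{thmC}]
Formula \eqref{eq:hecke} is valid for all $k\geq1$. As in \eqref{eq:Us} and \eqref{eq:euler}, it gives $U(p^2)g^\ast=\alpha g^\ast$ and
\begin{equation}\label{eq:pstab}
a_m(g^\ast)=\Big(1-\Big(\frac{(-1)^km}{p}\Big)\frac{p^{k-1}}{\alpha}\Big)a_m(g)\qquad\text{if }p^2\nmid m.
\end{equation}
The factor on the right is clearly a unit if $k\geq2$. If $k=1$, then $\rhobar_f$ is finite flat at $p$, so (H2)(b) forces $\alpha^2\not\equiv1\bmod\varpi$, and the factor is again a unit. By \eqref{eq:hecke}, the primitive form $g$ has a unit coefficient at some index not divisible by $p^2$. Hence $g^\ast$ is primitive. The same argument applies to $g'^\ast$.

Define $s$ by $\varpi^n\cO\cap\Z_p=p^s\Z_p$. The traces of $\rho_f$ and $\rho_{f'}$ agree modulo $\varpi^n$, and as $p$ is odd, so do their determinants. Together with $k\equiv k'\bmod p-1$, this gives $k\equiv k'\bmod(p-1)p^{s-1}$. Choose $k''$ in the same class, with $k''>\max(k,k',s)$.

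Let $V$ be the reduction modulo $\varpi^n$ of the lattice of forms in $S^+_{k''+1/2}(4N)$ with coefficients in $\cO$. We view $V$ as a module of power series. Let $E_{p-1}$ be the Eisenstein series of level one and weight $p-1$ with constant term $1$. Then
\[ E_{p-1}(4z)^{(k''-k)/(p-1)}\equiv1\bmod p^s, \]
so $V$ contains the reduction of $g$. Similarly it contains that of $g'$. On $V$ we have $T(p^2)=U(p^2)$, because $k''-1\geq s$. Hence $V$ also contains the reductions of $g^\ast$ and $g'^\ast$.

For $\ell\nmid2Np$, the formulae \eqref{eq:hecke} for $k$, $k'$ and $k''$ agree modulo $\varpi^n$. So $g^\ast$ and $g'^\ast$ are eigenvectors in $V$ for each such $T(\ell^2)$, with the same eigenvalue. They are also eigenvectors for $T(p^2)$, with unit eigenvalues which agree modulo $\varpi$.

We now apply Theorem \ref{thm:plus} in weight $k''+1/2$, with $\rhobar=\rhobar_f\otimes\omega^{1-k}\chi_{-1}^k$ and the problem (b) at $p$. Both forms lie in $L/\varpi^n=\Hom_\cO(M,\cO/\varpi^n)$. In particular $L\neq0$, so $M$ is free of rank one over $\T_\emptyset$, say on a generator $e$. An eigenvector in $L/\varpi^n$ with given eigenvalues is determined by its value at $e$. For a primitive form this value is a unit. Therefore $g'^\ast\equiv ug^\ast\bmod\varpi^n$ for some unit $u$.
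\end{proof}

\begin{remark}\label{rem:weight32}
Take $k=k'=1$ in Theorem \ref{thmC}. The congruence between the primitive forms $g^\ast$ and $g'^\ast$ shows that their $U(p^2)$-eigenvalues agree modulo $\varpi^n$. By \eqref{eq:pstab} and \eqref{eq:hecke}, we get $g'\equiv ug\bmod\varpi^n$. Thus Theorem \ref{thmA} also holds in weight $3/2$, under hypothesis (H2)(b).
\end{remark}

\begin{thebibliography}{DDT97}

\bibitem[Car94]{Car94} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

\bibitem[CG18]{CG18} F. Calegari and D. Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018), 297--433.

\bibitem[CHT08]{CHT08} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.

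\bibitem[Cip83]{Cip83} B. Cipra, \emph{On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. \textbf{91} (1983), 49--117.

\bibitem[DDT97]{DDT97} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, in Elliptic curves, modular forms and Fermat's last theorem (Hong Kong, 1993), International Press, 1997.

\bibitem[DG96]{DG96} B. Datskovsky and P. Guerzhoy, \emph{On Ramanujan congruences for modular forms of integral and half-integral weights}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2283--2291.

\bibitem[Dia97]{Dia97} F. Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997), 379--391.

\bibitem[DK17]{DK17} N. Dummigan and S. Krishnamoorthy, \emph{Lifting congruences to weight $3/2$}, J. Ramanujan Math. Soc. \textbf{32} (2017).

\bibitem[Dum22]{Dum22} N. Dummigan, \emph{Lifting congruences to half-integral weight}, Res. Number Theory \textbf{8} (2022).

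\bibitem[Edi92]{Edi92} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem[FH95]{FH95} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. \textbf{142} (1995), 385--423.

\bibitem[HI13]{HI13} K. Hiraga and T. Ikeda, \emph{On the Kohnen plus space for Hilbert modular forms of half-integral weight I}, Compos. Math. \textbf{149} (2013), 1963--2010.

\bibitem[Hid95]{Hid95} H. Hida, \emph{On $\Lambda$-adic forms of half integral weight for $\SL(2)/\Q$}, in Number theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. \textbf{215}, 1995.

\bibitem[Kis09]{Kis09} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009), 1085--1180.

\bibitem[Kob86]{Kob86} N. Koblitz, \emph{$p$-adic congruences and modular forms of half integer weight}, Math. Ann. \textbf{274} (1986), 199--220.

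\bibitem[Koh82]{Koh82} W. Kohnen, \emph{Newforms of half-integral weight}, J. Reine Angew. Math. \textbf{333} (1982), 32--72.

\bibitem[KZ81]{KZ81} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.

\bibitem[Mae83]{Mae83} Y. Maeda, \emph{A congruence between modular forms of half-integral weight}, Hokkaido Math. J. \textbf{12} (1983), 64--73.

\bibitem[Nak84]{Nak84} S. Nakajima, \emph{On Galois module structure of the cohomology groups of an algebraic variety}, Invent. Math. \textbf{75} (1984), 1--8.

\bibitem[Niw75]{Niw75} S. Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. \textbf{56} (1975), 147--161.

\bibitem[Pra10]{Pra10} K. Prasanna, \emph{On $p$-adic properties of central $L$-values of quadratic twists of an elliptic curve}, Canad. J. Math. \textbf{62} (2010), 400--414.

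\bibitem[Ram02]{Ram02} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002), 115--154.

\bibitem[Shi73]{Shi73} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem[Ste94]{Ste94} G. Stevens, \emph{$\Lambda$-adic modular forms of half-integral weight and a $\Lambda$-adic Shintani lifting}, Contemp. Math. \textbf{174} (1994), 129--151.

\bibitem[TW95]{TW95} R. Taylor and A. Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

\bibitem[Vat99]{Vat99} V. Vatsal, \emph{Canonical periods and congruence formulae}, Duke Math. J. \textbf{98} (1999), 397--419.

\bibitem[Wal80]{Wal80} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. \textbf{59} (1980), 1--132.

\bibitem[Wal81]{Wal81} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. \textbf{60} (1981), 375--484.

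\bibitem[Wal91]{Wal91} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. \textbf{3} (1991), 219--307.

\bibitem[Wil95]{Wil95} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
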